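\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Invisible dynamos and dynamos with prescribed exterior field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinematic dynamo problem for a bounded homogeneous conductor surrounded by vacuum and prove that invisible dynamos exist. In every smooth domain there is a smooth, steady, incompressible flow that amplifies a magnetic field vanishing identically outside. More generally, the exterior field and the growth rate can both be prescribed. In a ball the flow can be chosen so that all other modes decay.
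\end{abstract}

\section{Introduction}\label{sec:introduction}
In this paper we ask how much of a magnetic field generated in a moving conductor can be seen from outside. Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, surrounded by vacuum and filled with a fluid of magnetic diffusivity one. If the fluid has the time-independent velocity $u$, the magnetic field obeys the induction equation
\begin{equation}\label{eq:induction}
\left\{
\begin{array}{l}
B_t=\Delta B+\curl(u\times B)\ \text{ in }\Omega,\qquad \curl B=0\ \text{ in }\R^3\setminus\overline\Omega,\\
\Div B=0\ \text{ in }\R^3,\qquad B\text{ is continuous},\qquad B=O(|x|^{-3}).
\end{array}
\right.
\end{equation}
A {\em mode} with growth rate $\lambda\in\R$ is a field $B\not\equiv0$, smooth up to $\partial\Omega$ from both sides, such that $e^{\lambda t}B$ solves \eqref{eq:induction}. It is {\em invisible} if it vanishes outside $\Omega$. The invisible dynamo problem (see \cite{KSB,RG}) asks whether a flow can sustain such a field against Ohmic decay. The problem is overdetermined, since infinitely many multipole moments of one eigenfunction have to vanish.

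We call a velocity field {\em admissible} if it is smooth on $\R^3$, divergence free, and supported in $\overline\Omega$. In particular, it satisfies the no-slip condition. A {\em vacuum field} is a field $B^e=\curl A^e$ with $A^e\in C^\infty(\R^3\setminus\Omega)$, $\curl B^e=0$ and $B^e=O(|x|^{-3})$. The zero field is allowed.

\begin{Th}\label{th:main}
For every $\lambda\in\R$ and every vacuum field $B^e$ there is an admissible flow that has a mode with growth rate $\lambda$ which equals $B^e$ outside $\Omega$. In particular, steady and exponentially growing invisible modes exist in every $\Omega$.
\end{Th}

The proof is given in Section \ref{sec:proof}. Set $r:=|x|$ and $\theta:=x/r$. If $\Omega$ is the unit ball, the vacuum fields are the multipole series
\[
B^e=\nabla\sum_{l\ge1}\frac{Y_l(\theta)}{r^{l+1}},
\]
where $Y_l$ is a spherical harmonic of degree $l$ and $\|Y_l\|_{L^2}$ decays faster than any power of $l$. Thus the Gauss coefficients of a dynamo obey no restriction besides smoothness. For example, the exterior field of a steady dynamo can be an exact axial dipole, although by Cowling's theorem \cite{Cowling} the whole field cannot be axisymmetric.

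An invisible mode could be accompanied by visible growing modes. Our second result excludes this in the classical spherical geometry. The space $\mathcal H\subset L^2(\R^3)$ of initial fields of finite energy is defined in Appendix \ref{ap:linear}.

\begin{Th}\label{th:ball}
Let $\Omega$ be the unit ball, $\lambda>0$, and let $B^e$ be a vacuum field. The flow and the mode $B_\lambda$ in Theorem \ref{th:main} can be chosen so that every solution of \eqref{eq:induction} with $B(0)\in\mathcal H$ satisfies
\[
\big\|B(t)-\mathfrak c\big(B(0)\big)e^{\lambda t}B_\lambda\big\|_{L^2(\R^3)}\le Ce^{-\gamma t}\|B(0)\|_{L^2(\R^3)},\quad t\ge0,
\]
with constants $C,\gamma>0$ and a non-zero bounded linear functional $\mathfrak c$ on $\mathcal H$.
\end{Th}

This is proven in Section \ref{sec:ball}. For $B^e=0$ it gives the following.

\begin{Coro}
There is an admissible flow in the ball for which the magnetic energy in the vacuum decays exponentially for every initial field, while the energy in the conductor grows exponentially for all initial fields outside a closed hyperplane of $\mathcal H$.
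\end{Coro}

The induction equation has the form of the vorticity equation, and our point of view comes from Topalov's study \cite{Topalov} of the far field of Navier-Stokes flows. There the velocity is recovered from a localized quantity by inverting the Laplacian. Its tail is a series of spherical harmonics, with coefficients driven by the moments of the quadratic term against harmonic polynomials. These moments are the only obstruction to fast decay, and generically they do not vanish. We run this mechanism backwards: the quadratic term $u\times B$ creates the moments, so it can be used to cancel them (cf. Remark \ref{rem:moments}).

We work with potentials. If $B=\curl A$ and
\begin{equation}\label{eq:ohm}
\E[A,\phi]:=\lambda A+\curl\curl A+\nabla\phi=u\times B\quad\text{in }\Omega,
\end{equation}
then $e^{\lambda t}B$ solves the first equation in \eqref{eq:induction}. Call an element of $C^\infty(\overline\Omega)$ {\em flat} if it vanishes to infinite order on $\partial\Omega$. A {\em hidden state} consists of real $A_0,\phi_0\in C^\infty(\overline\Omega)$ and a bounded measurable field $\alpha$ of real symmetric matrices such that, with $B_0:=\curl A_0$,
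\begin{itemize}
\item[(H1)] $A_0=B_0=0$ on $\partial\Omega$;
\item[(H2)] $\E[A_0,\phi_0]$ is flat and equals $\alpha B_0$ almost everywhere;
\item[(H3)] at each point of $\partial\Omega$ some derivative of $B_0$ of order one or two is non-zero.
\end{itemize}

\begin{Prop}\label{prop:hidden}
A hidden state exists for every $\Omega$ and every $\lambda\in\R$.
\end{Prop}

This is shown in Section \ref{sec:hidden}. In Section \ref{sec:waves} we imitate $\alpha B$ by the mean value of $u\times B$ for a rapidly oscillating flow. The imitation is not exact and may leave infinitely many non-zero moments. We cancel these by a second flow in a thin layer closer to $\partial\Omega$, cancel the new error by a third flow, and so on. The layers are disjoint and the errors decay faster than any power of the distance to the boundary, so the total flow is smooth.

\medskip

Let us comment on earlier work. The first dynamos in a ball were found by Backus \cite{Backus} and Herzenberg \cite{Herzenberg}. The obvious candidates for invisibility, the purely toroidal fields, cannot be sustained; see Kaiser, Schmitt and Busse \cite{KSB} and Kaiser \cite{Kaiser}. Lortz \cite{Lortz} found exact helical dynamos in an infinite cylinder. The closest positive result known to us is the hidden dynamo of R\"adler and Geppert \cite{RG}, which concerns a mean-field model rather than \eqref{eq:induction}. We know of no earlier non-decaying invisible solution of \eqref{eq:induction} in a bounded conductor.

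The mean electromotive force that we use is the $\alpha$-effect of Steenbeck, Krause and R\"adler \cite{SKR}, justified in various settings in \cite{Childress,Roberts,GV}. Removing an error by the mean of a quadratic expression in oscillations goes back to Nash \cite{Nash} (see \cite{DLS} for fluids). For the Navier-Stokes equation, leading far-field terms have been removed by symmetry \cite{Brandolese} and by an external force \cite{BO,BP}. Our results are kinematic: the flows are designed for the purpose and have large magnetic Reynolds number. We prove the decay of the other modes only in the ball.

\section{Hidden states}\label{sec:hidden}
In this Section we solve the equation formally at the boundary and then prove Proposition \ref{prop:hidden}. Let $d(x):=\dist(x,\partial\Omega)$. Near $\partial\Omega$ we use the coordinates $(y,d)$, where $y$ is the nearest boundary point, and we set $\nu:=\nabla d$.

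\begin{Prop}\label{prop:formal}
Let $B^e=\curl A^e$ be a vacuum field. There are $A,\phi\in C^\infty(\overline\Omega)$ such that $\E[A,\phi]$ is flat and $A=A^e$, $\curl A=B^e$ on $\partial\Omega$. If $A^e=0$ and $T\in C^\infty(\partial\Omega)$, we can arrange that $\curl A=d\,\nu\times\nabla T+O(d^2)$.
\end{Prop}

\begin{proof}
Start with any smooth extension $A$ of $A^e$ and any $\phi$. Suppose that $\E[A,\phi]=d^j(X+X_0\nu)+O(d^{j+1})$ for some $j\ge0$, with $X(y)$ tangential. Add
\[
\frac{d^{j+2}X}{(j+1)(j+2)}\ \text{ to }A,\qquad -\frac{d^{j+1}X_0}{j+1}\ \text{ to }\phi .
\]
Since $\nu\times(\nu\times X)=-X$, we then have $\E[A,\phi]=O(d^{j+1})$. The boundary values of $A$ and $\curl A$ do not change. Borel's theorem sums the resulting formal series. For the last statement start with $A=0$ and $\phi=T(y)$; the first correction to $A$ is $\frac12d^2\nabla T$.
\end{proof}

For vectors $f$ and $B\ne0$ define the symmetric matrix
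\begin{equation}\label{eq:S}
\mathsf S(f,B):=\frac{f\otimes B+B\otimes f}{|B|^2}-\frac{(f\cdot B)\,B\otimes B}{|B|^4}.
\end{equation}
It satisfies $\mathsf S(f,B)B=f$ and $|\mathsf S(f,B)|\le3|f|/|B|$.

\begin{proof}[Proof of Proposition \ref{prop:hidden}]
Apply Proposition \ref{prop:formal} with $A^e=0$ and a Morse function $T$. Then $A$ and $B:=\curl A$ satisfy (H1) and (H3). By \eqref{eq:S} it remains to achieve $|\E[A,\phi]|\le C|B|$.

The tangential part of $B/d$ is a vector field on $\partial\Omega$ that depends smoothly on $d$. At $d=0$ it equals $\nu\times\nabla T$, whose zeros are non-degenerate. Hence, for small $d_1>0$, its zeros in $\{d\le d_1\}$ form finitely many disjoint smooth arcs $y=y_i(d)$, and $|B|/d$ is bounded below there by a positive multiple of the distance to these arcs. This description persists under $C^1$-small smooth changes of $B/d$.

Let $\chi$ be a smooth function with $\chi=0$ for $d\le d_1/4$ and $\chi=1$ for $d\ge d_1/2$. By Sard's theorem there is an arbitrarily small $p\in\R^3$ such that $-p$ is a regular value of $B$. Add $\frac12\chi\,p\times x$ to $A$. The new field $B$ has only non-degenerate zeros in $\{d\ge d_1/2\}$. Let $\mathcal Z$ be the union of the new arcs and the finitely many zeros in $\{d>d_1\}$. Then
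\begin{equation}\label{eq:lower}
|B|\ge c\,d\,\dist(\cdot,\mathcal Z)\quad\text{in }\Omega,\qquad c>0.
\end{equation}

There is a flat function $\psi$ with $\nabla\psi=\E[A,\phi]$ on $\mathcal Z$. Near an isolated point of $\mathcal Z$ take $\psi$ affine. Near an arc choose coordinates $(w_1,w_2,d)$ in which the arc is $w=0$. Let $E_1,E_2,E_3$ be the components of the one-form $\E[A,\phi]\cdot{\rm d}x$ in these coordinates, and take
\[
\psi=w_1E_1(0,d)+w_2E_2(0,d)+\int_0^dE_3(0,s)\dd s .
\]
Patch these functions with disjointly supported cut-offs. Now $\E[A,\phi-\psi]$ is flat and vanishes on $\mathcal Z$. Its quotient by $d$ is Lipschitz, so $|\E[A,\phi-\psi]|\le Cd\,\dist(\cdot,\mathcal Z)$. Together with \eqref{eq:lower} this completes the proof.
\end{proof}

\section{The electromotive force of an oscillating flow}\label{sec:waves}
In this Section we give two quantitative versions of the $\alpha$-effect. Fix unit vectors $\xi_1,\dots,\xi_6$ such that the matrices $\xi_j\otimes\xi_j$ form a basis of the symmetric matrices, and complete them to positively oriented orthonormal frames $(\xi_j',\xi_j'',\xi_j)$. Below, sums over $\xi$ and $\zeta$ run over the twelve vectors $\pm\xi_j$.

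Given real {\em amplitudes} $a_j,b_j\in C_c^\infty(\Omega)$ and $k\ge1$, set $\ee_\xi:=e^{ik\xi\cdot x}$ and
\[
V_{\pm\xi_j}:=\tfrac12(a_j\xi_j'\mp ib_j\xi_j''),\qquad U_\xi:=V_\xi+k^{-1}\curl(i\xi\times V_\xi),
\]
\begin{equation}\label{eq:wave}
v:=k^{-1/2}\curl\sum_\xi\ee_\xi\,i\xi\times V_\xi=k^{1/2}\sum_\xi\ee_\xi U_\xi,\qquad
\tilde\alpha:=\sum_{j=1}^6a_jb_j\,\xi_j\otimes\xi_j .
\end{equation}
The flow $v$ is real and admissible. Any smooth symmetric $\tilde\alpha$ with compact support in an open subset of $\Omega$ arises from amplitudes supported in that subset (let $a_j$ be a cut-off function). Put
\[
\N(B,Z):=(\lambda-\Delta)Z-v\times(B+\curl Z)+\tilde\alpha B .
\]
We write $O(\ell^\infty)$ for a quantity that is $O(\ell^N)$ for every $N$.

\begin{Prop}\label{prop:waves}
\begin{itemize}
\item[(i)] For fixed amplitudes there are linear maps $Z_k:H^1(\R^3)\to C_c^\infty(\Omega)$ and a constant $C'$ independent of $k$ such that
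\[
k\|Z_kB\|_{L^2}+\|Z_kB\|_{H^1}+\|\N(B,Z_kB)\|_{L^2}\le C'k^{-1/2}\|B\|_{H^1}.
\]
\item[(ii)] Given constants $(C_m)_{m\ge0}$, there are $C,\ell_0>0$ and a function $\omega(\ell)=O(\ell^\infty)$ with the following property. If $0<\ell\le\ell_0$, $0<\mu\le1$, $k=\ell^{-5}$, and
\[
|\nabla^ma_j|+|\nabla^mb_j|\le C_m\mu\ell^{-m},\quad|\nabla^mB|\le C_m\quad\text{for all }m,
\]
then there is a smooth $Z$ with $|Z|\le C\mu$ and $|\N(B,Z)|\le C\mu^2\ell^2+\omega(\ell)$.
\end{itemize}
In both cases the corrector is supported in the union of the supports of the amplitudes, and it is real if $B$ is real.
\end{Prop}

\begin{proof}
With $D_\zeta:=k^{-2}(2ik\zeta\cdot\nabla+\Delta-\lambda)$ we have $(\lambda-\Delta)(\ee_\zeta g)=k^2\ee_\zeta(|\zeta|^2-D_\zeta)g$. For smooth $B$ and an integer $J\ge1$ set
\[
g_\xi:=U_\xi\times B,\qquad\hat g_\xi:=\sum_{j=0}^{J-1}D_\xi^jg_\xi,\qquad q_{\xi\zeta}:=i(\xi\cdot B)\,V_\zeta\times V_\xi,
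\]
and let $Z:=Z'+Z''$, where
\[
Z':=k^{-3/2}\sum_\xi\ee_\xi\hat g_\xi,\qquad Z'':=k^{-2}\sum_{\xi+\zeta\ne0}\frac{\ee_{\xi+\zeta}\,q_{\xi\zeta}}{|\xi+\zeta|^2}.
\]
Since $\xi\cdot V_\xi=0$, we have $\curl Z'=k^{-1/2}\sum_\xi\ee_\xi\big(i(\xi\cdot B)V_\xi+r_\xi\big)$ with
\[
r_\xi:=i\xi\times(\hat g_\xi-V_\xi\times B)+k^{-1}\curl\hat g_\xi .
\]
Moreover, $V_{-\xi_j}\times V_{\xi_j}=-\frac i2a_jb_j\xi_j$, so $\sum_\xi q_{\xi,-\xi}=\tilde\alpha B$. Therefore $\N(B,Z)=-(N_1+N_2+N_3+N_4)$, where
\begin{align*}
N_1&=k^{1/2}\sum_\xi\ee_\xi D_\xi^Jg_\xi,\\
N_2&=\sum_{\xi,\zeta}\ee_{\xi+\zeta}\big(U_\zeta\times r_\xi+i(\xi\cdot B)(U_\zeta-V_\zeta)\times V_\xi\big),\\
N_3&=\sum_{\xi+\zeta\ne0}|\xi+\zeta|^{-2}\ee_{\xi+\zeta}D_{\xi+\zeta}q_{\xi\zeta},\qquad N_4=v\times\curl Z''.
\end{align*}

(i) Write $B=B'+B''$, where $B'$ contains the frequencies of size at most $k$, and normalize $\|B\|_{H^1}=1$. Then $\|B'\|_{H^1}\le1$, $\|B'\|_{H^2}\le Ck$ and $\|B''\|_{L^2}\le k^{-1}$. Let $Z_kB$ be the above corrector for $B'$ with $J=1$. The bounds on $Z_kB$ follow from its definition. In $L^2$, the terms $N_1,N_4$ are $O(k^{-1/2})$ and $N_2,N_3$ are $O(k^{-1})$. The remaining term $\tilde\alpha B''-v\times B''$ is $O(k^{-1/2})$.

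(ii) Each application of $D_\xi$ gains a factor $(k\ell)^{-1}=\ell^4$. Thus
\[
|D_\xi^jg_\xi|+\ell|\nabla D_\xi^jg_\xi|\le K_j\mu\ell^{4j},
\]
where $K_j$ depends only on $j$, $\lambda$ and $(C_m)$. Let $J\le1/\ell$ be the largest integer such that $K_j\le\ell^{-2j}$ for $1\le j\le J$. Then $J\to\infty$ as $\ell\to0$, so $|N_1|\le12\,\ell^{2J-5/2}=:\omega(\ell)$ is $O(\ell^\infty)$. Summing a geometric series gives $|r_\xi|\le C\mu\ell^2$ and $|Z|\le C\mu$. Finally, $|N_2|\le C\mu^2\ell^2$, $|N_3|\le C\mu^2\ell^4$ and $|N_4|\le C\mu^3\ell^{5/2}$.
\end{proof}

For a matrix field $M$ let $P_MY:=(\lambda-\Delta)Y-M\curl Y$. We write $P_u$ when $M=u\times$. Although $v$ has size $k^{1/2}$, the equation $P_vY=f$ can be solved with a bound independent of $k$ if no boundary condition is imposed.

\begin{Coro}\label{coro:inverse}
Let $\alpha$ be a bounded matrix field on $\Omega$, and let $u=v+w$, where
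\begin{equation}\label{eq:close}
\|\alpha-\tilde\alpha\|_{L^3}+\|w\|_{L^\infty}\le\eta\le1 .
\end{equation}
\begin{itemize}
\item[(i)] The operator $\mathcal TB:=\alpha B+(\lambda-\Delta)Z_kB-u\times(B+\curl Z_kB)$ satisfies
$\|\mathcal TB\|_{L^2(\Omega)}\le(C\eta+C'k^{-1/2})\|B\|_{H^1(\R^3)}$. Here $C$ is absolute, and $C'$ is independent of $k$ and $w$.
\item[(ii)] There are $\eta_0,M_0>0$, depending only on $\alpha$, $\lambda$ and $\Omega$, with the following property. If $\eta\le\eta_0$ and $k$ is large (depending on the amplitudes but not on $w$), then for every $f\in L^2(\Omega)$ the equation $P_uY=f$ has a solution $Y\in H^2(\Omega)$ with $\|Y\|_{L^2}\le M_0\|f\|_{L^2}$.
\end{itemize}
\end{Coro}

\begin{proof}
We have $\mathcal TB=(\alpha-\tilde\alpha)B+\N(B,Z_kB)-w\times(B+\curl Z_kB)$, so (i) follows from Proposition \ref{prop:waves} and $H^1\subset L^6$. Let $R:L^2(\Omega)\to H^2(\R^3)$ be the right inverse of $P_\alpha$ from Proposition \ref{prop:right_inverse}. Then
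\[
P_u(Rf+Z_k\curl Rf)=f+\mathcal T\curl Rf .
\]
For small $\eta$ and large $k$, both $\mathcal T\curl R$ and $Z_k\curl R$ have norm at most $1/2$ on $L^2(\Omega)$. A Neumann series gives (ii) with $M_0=2\|R\|+1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
In this Section we turn a hidden state into an exact mode. Theorem \ref{th:main} follows from Proposition \ref{prop:hidden} and the following statement.

\begin{Prop}\label{prop:exact}
Let $(A_0,\phi_0,\alpha)$ be a hidden state, $B^e$ a vacuum field, and $\eta>0$. There are amplitudes such that for all large $k$ there is an admissible $w$ satisfying \eqref{eq:close} for which $u=v+w$ has a mode with growth rate $\lambda$ and exterior field $B^e$.
\end{Prop}

\begin{proof}
We may assume $\eta\le\min(\eta_0,1)$.

\smallskip
\noindent{\em Step 1: The reference field.}
Let $(A_\sharp,\phi_\sharp)$ be given by Proposition \ref{prop:formal} for $B^e$, and set $B_\sharp:=\curl A_\sharp$ and $\E_\sharp:=\E[A_\sharp,\phi_\sharp]$. For $0<\epsilon\le\epsilon_*$ put
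\[
B_*:=B_0+\epsilon B_\sharp,\qquad\E_*:=\alpha B_0+\epsilon\E_\sharp .
\]
The field $\E_*$ is flat, uniformly in $\epsilon$. Extend $B_0$ and $B_\sharp$ to elements of $C_c^\infty(\R^3)$. If $\epsilon_*$ is small, then by (H3) the boundary is covered by finitely many balls on each of which some component of $B_*$ has a directional derivative of order $m\in\{1,2\}$ bounded away from zero. On each segment in that direction, the set where this component is at most $2\ell$ in modulus has length $O(\ell^{1/m})$. Hence, for some $h_*>0$ and uniformly in $\epsilon$,
\begin{equation}\label{eq:sublevel}
\big|\{d<h_*,\ |B_*|\le2\ell\}\big|\le C\ell^{1/2},\quad0<\ell\le1 .
\end{equation}

Define
\[
\D(W,u):=\E_*+(\lambda-\Delta)W-u\times(B_*+\curl W).
\]
It suffices to find $u$ and a flat $W$ with $\D(W,u)=0$. Indeed,
\begin{equation}\label{eq:potentials}
A:=A_\sharp+\epsilon^{-1}(A_0+W),\qquad\phi:=\phi_\sharp+\epsilon^{-1}(\phi_0-\Div W)
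\end{equation}
then solve \eqref{eq:ohm}. The field $\curl A$ has the same Taylor series on $\partial\Omega$ as $\epsilon^{-1}B_*$. So it is not identically zero, and it equals $B^e$ on $\partial\Omega$.

Let $h_n:=2^{-n}h_0$. We will construct admissible flows $u_n$ supported in $\{d\ge h_n\}$ and real fields $W_n\in H^2(\Omega)$ such that
\begin{equation}\label{eq:hypothesis}
\D(W_n,u_n)=\one_{\{d<h_n\}}\E_*,\qquad\delta_n:=\|W_n\|_{L^2(\{d<h_n\})}\le h_n^{132}.
\end{equation}
The parameters are chosen in the order $h_0$, $\tilde\alpha$, $\epsilon$, $k$. The constants in Step 3 depend on none of them, nor on $n$, so the smallness conditions on $h_0$ found there can be imposed first. Note that $\D(W+Y,u)=\D(W,u)+P_uY$.

\smallskip
\noindent{\em Step 2: The first flow.}
Let $h_0<h_*$ be so small that $\|\one_{\{d<h_0\}}\alpha\|_{L^3}\le\eta/4$. Take amplitudes supported in $\{d>h_0\}$ for which $\tilde\alpha$ is close to $\one_{\{d\ge h_0\}}\alpha$ in $L^3$; in particular, $\|\alpha-\tilde\alpha\|_{L^3}\le\eta/2$. With $Z:=Z_kB_*$ we have $\D(Z,v)=\one_{\{d<h_0\}}\E_*+F$, where
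\[
F=(\one_{\{d\ge h_0\}}\alpha-\tilde\alpha)B_0+\epsilon(\one_{\{d\ge h_0\}}\E_\sharp-\tilde\alpha B_\sharp)+\N(B_*,Z).
\]
By choosing $\tilde\alpha$ and then $\epsilon$, we achieve $M_0\|F\|_{L^2}\le h_0^{132}$ for all large $k$. Solve $P_vY=-F$ by Corollary \ref{coro:inverse}. Then $u_0:=v$ and $W_0:=Z+Y$ satisfy \eqref{eq:hypothesis}.

\smallskip
\noindent{\em Step 3: Adding a layer.}
Assume \eqref{eq:hypothesis} and write $h=h_n$. In $\{d<h\}$ we have $(\lambda-\Delta)W_n=0$. Interior estimates give
\[
|\nabla^mW_n|\le C_m\delta_nh^{-m-2}\quad\text{on}\quad\Lambda_n:=\{0.6h\le d\le0.9h\}.
\]
Let $\chi_n$ and $\tilde\chi_n$ be fixed smooth functions of $d/h$ such that $\chi_n=0$ for $d\le0.7h$, $\chi_n=1$ for $d\ge0.8h$, and $\tilde\chi_n$ is supported in $\Lambda_n$ and equals one on $\{0.7h\le d\le0.8h\}$. Then
\[
\D(\chi_nW_n,u_n)=\one_{\{d<h\}}\E_*+f_n,\qquad f_n:=-2\nabla\chi_n\cdot\nabla W_n-W_n\Delta\chi_n,
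\]
and $|\nabla^mf_n|\le C_m\delta_nh^{-m-4}$. Set
\[
\ell:=h^{20},\qquad k_n:=\ell^{-5},\qquad\mu_n^2:=\delta_nh^{-4}\ell^{-1}\le1 .
\]
Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[4,\infty)$, and define
\[
\alpha_n:=\vartheta\big(|B_*|^2/\ell^2\big)\,\mathsf S(f_n,B_*)=\sum_{j=1}^6c_j\,\xi_j\otimes\xi_j .
\]
Since $\mathsf S$ is linear in $f$ and homogeneous of degree $-1$ in $B$, we have $|\nabla^mc_j|\le C_m\mu_n^2\ell^{-m}$. Also, $\alpha_nB_*=f_n$ where $|B_*|\ge2\ell$, and \eqref{eq:sublevel} gives
\begin{equation}\label{eq:bad_set}
\|f_n-\alpha_nB_*\|_{L^2}\le C\delta_nh^{-4}\ell^{1/4}=C\delta_nh .
\end{equation}

Apply Proposition \ref{prop:waves}(ii) to $B_*$ with the amplitudes $a_j=\mu_n\tilde\chi_n$ and $b_j=c_j/\mu_n$. We obtain a flow $v_n$, a corrector $Z^{(n)}$ and an error $\N_n$, all supported in $\Lambda_n$. (If $\delta_n=0$, take them to be zero.) They satisfy
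\begin{equation}\label{eq:layer}
|\nabla^mv_n|\le C_m\delta_n^{1/2}h^{-62-100m},\quad|Z^{(n)}|\le C\mu_n,\quad|\N_n|\le C\delta_nh^{16}+\omega(h^{20}).
\end{equation}
By \eqref{eq:hypothesis} we have $|v_n|\le Ch^4$, and hence $|v_n\times\curl(\chi_nW_n)|\le C\delta_nh$.

Put $u_{n+1}:=u_n+v_n$. Since $u_n=0$ on $\Lambda_n$,
\[
\D(\chi_nW_n+Z^{(n)},u_{n+1})=\one_{\{d<h/2\}}\E_*+F_n,
\]
\[
F_n:=\one_{\{h/2\le d<h\}}\E_*+(f_n-\alpha_nB_*)+\N_n-v_n\times\curl(\chi_nW_n).
\]
By \eqref{eq:bad_set}, \eqref{eq:layer} and the flatness of $\E_*$, we have $\|F_n\|_{L^2}\le C\delta_nh+\omega_1(h)$ for a fixed function $\omega_1(h)=O(h^\infty)$. The layers are disjoint, so $\|u_{n+1}-v\|_{L^\infty}\le Ch_0^4\le\eta/2$ if $h_0$ is small. Corollary \ref{coro:inverse} therefore provides $Y_n$ with $P_{u_{n+1}}Y_n=-F_n$. Set $W_{n+1}:=\chi_nW_n+Z^{(n)}+Y_n$. This field equals $Y_n$ on $\{d<h/2\}$, so
\begin{equation}\label{eq:recursion}
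\delta_{n+1}\le\|Y_n\|_{L^2}\le M_0\big(Ch_n\delta_n+\omega_1(h_n)\big).
\end{equation}
For small $h_0$ the right side is at most $(h_n/2)^{132}$. This proves \eqref{eq:hypothesis} for $n+1$.

\smallskip
\noindent{\em Step 4: The limit.}
For any $N$, the numbers $s_n:=\delta_nh_n^{-N}$ satisfy $s_{n+1}\le C_N(h_ns_n+1)$ by \eqref{eq:recursion}, so they are bounded. Thus $\delta_n=O(h_n^\infty)$. By \eqref{eq:layer}, the series $w:=\sum v_n$ converges in $C^\infty(\R^3)$ to an admissible flow, and \eqref{eq:close} holds. Furthermore,
\[
\|W_{n+1}-W_n\|_{L^2}\le C\delta_n+C\mu_n+\|Y_n\|_{L^2}=O(h_n^\infty).
\]
Hence $W_n\to W$ in $L^2(\Omega)$ and $\|W\|_{L^2(\{d<h_n\})}=O(h_n^\infty)$. On compact subsets of $\Omega$ we have $u_n=u$ for large $n$, so
\[
P_uW=u\times B_*-\E_*
\]
in the sense of distributions. This elliptic system has coefficients in $C^\infty(\overline\Omega)$ and a flat right side. Interior estimates on the balls of radius $d(x)/2$ centered at $x\in\Omega$ show that $W$ is smooth and that all its derivatives are $O(d^\infty)$. So $W$ is flat.
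\end{proof}

\begin{Rem}\label{rem:moments}
Since $\chi_nW_n$ has compact support in $\Omega$, Green's formula gives
\[
\int_\Omega Hf_n\dd x=-\int_\Omega H\big(u_n\times(B_*+\curl W_n)-\one_{\{d\ge h_n\}}\E_*\big)\dd x
\]
whenever $\Delta H=\lambda H$. For $\lambda=0$ and harmonic polynomials $H$, the integrals on the right are the analogues of the moments in \cite{Topalov}. A layer that produces the electromotive force $f_n$ cancels all of them at once.
\end{Rem}

\begin{Rem}
The potential in \eqref{eq:potentials} equals $A^e$ on $\partial\Omega$. The electric field $-\lambda A-\nabla\phi$ therefore extends to the vacuum with continuous tangential component, so that Faraday's law holds on $\R^3$. This gives the circulation conditions that supplement \eqref{eq:induction} when $\Omega$ is not simply connected.
\end{Rem}

\section{The dominant mode in a ball}\label{sec:ball}
In this Section $\Omega$ is the unit ball and $\lambda>0$. We first build a hidden state with no other growing mode, and then show that the flow inherits this property. We use the operators $\LL_M$, $\K_z$, $\mathcal A$, $G_z$, $L$ and the radial functions $j_z,\tau_z,\sigma_z$ of Appendix \ref{ap:linear}. Throughout, ${\rm Re}\,z\ge0$, and
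\[
\Sigma:=\{{\rm Re}\,z\ge0,\ |z-\lambda|\ge\lambda/2\}.
\]

\begin{Prop}\label{prop:stable_state}
There is a hidden state such that $(I-\alpha\K_z)^{-1}$ is bounded on $L^2(\Omega)$ uniformly in $z\in\Sigma$, and the Riesz projection of $\LL_\alpha$ for the disk $|z-\lambda|<\lambda/2$ has rank one.
\end{Prop}

\begin{proof}
{\em Step 1: A radial profile.}
We claim that there are $\rho>0$ and a real $\beta\in C_c^\infty((\rho,3/4))$ with
\begin{equation}\label{eq:dipole}
\int\beta\,\tau_\lambda j_\lambda\,r^4\dd r=0
\end{equation}
such that $g(z):=\frac23\int\beta\,\tau_z\sigma_z\,r^4\dd r$ has the following properties: $|g|\le2$, $\inf_\Sigma|1-g|>0$, and the only zero of $1-g$ is a simple zero at $\lambda$.

Choose non-negative $\beta_1\in C_c^\infty((1,2))$ and $\beta_2\in C_c^\infty((1/2,3/4))$ with $\frac23\int\beta_1s^{-2}\dd s=1$ and $\beta_2\not\equiv0$. For small $\rho$ let
\[
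\beta(r):=\gamma_\rho\big(\rho\beta_1(r/\rho)-c_\rho\beta_2(r)\big).
\]
As $\tau_\lambda j_\lambda>0$ on $(0,1)$, condition \eqref{eq:dipole} determines $c_\rho$, and $c_\rho=O(\rho^3)$ by \eqref{eq:singular}. The same formula gives, uniformly in $z$,
\[
g(z)=\gamma_\rho\big(g_0(\rho^2z)+O(\rho^3)\big),\qquad g_0(\zeta):=\tfrac23\int\beta_1(s)s^{-2}\mathsf F(s\sqrt\zeta)^2\dd s,
\]
where $\mathsf F(y)=(1+y)e^{-y}$. For $y\ne0$ with $|\arg y|\le\pi/4$ and $y_1:={\rm Re}\,y$ we have $|\mathsf F(y)|^2\le(1+2y_1+2y_1^2)e^{-2y_1}<1$. Hence $|g_0(\zeta)|<1$ for $\zeta\ne0$. Moreover, $g_0\to0$ at infinity, and $g_0(\zeta)=1-c\zeta+O(|\zeta|^{3/2})$ with $c=\frac23\int\beta_1>0$. It follows that $|1-g_0(\zeta)|\ge c'\min(|\zeta|,1)$ for some $c'>0$.

Fix $\gamma_\rho=1+O(\rho^2)$ by requiring $g(\lambda)=1$. Then $|g|\le2$ and
\[
\gamma_\rho^{-1}\big(1-g(z)\big)=1-g_0(\rho^2z)-c\lambda\rho^2+O(\rho^3).
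\]
For a large constant $K$ and small $\rho$, the right side has modulus at least $\rho^2$ when $|z|\ge K$. For $|z|\le K$ it equals $c\rho^2(z-\lambda)+O(\rho^3)$. Rouch\'e's theorem proves the claim. We now fix $\rho$ and $\beta$.

\smallskip
\noindent{\em Step 2: The hidden state.}
For $0<\delta<\rho/2$ choose a non-negative $a\in C_c^\infty((0,\delta))$ with $\frac13\int aj_\lambda^2r^4\dd r=1$. With $\hat e:=e_3\times x/|e_3\times x|$ set
\[
\alpha:=\alpha'+\alpha'',\qquad\alpha':=\delta^{-1}a(r)\,x\otimes x,\qquad\alpha'':=\delta\beta(r)\,\hat e\otimes\hat e .
\]
Let $D:=\lambda-\partial_r^2-4r^{-1}\partial_r$. Using \eqref{eq:green}, solve $Dq=aj_\lambda$ with the Dirichlet condition and $Dp=\beta\tau_\lambda$ with the Robin condition. Then $q=\tau_\lambda$ for $r\ge\delta$. Also, $p=\frac12g(\lambda)j_\lambda=\frac12j_\lambda$ for $r\le\rho$, and $p=0$ for $r\ge3/4$ by \eqref{eq:dipole}. Thus $Dq=2ap$ and $Dp=\beta q$. Put
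\[
A_0:=qx_3\,x+\delta p\,e_3\times x,\qquad\phi_0:=2qx_3-\Div(qx_3\,x).
\]
Then $B_0=q\,e_3\times x+\delta\curl(p\,e_3\times x)$, so that $x\cdot B_0=2\delta px_3$ and $(\hat e\otimes\hat e)B_0=q\,e_3\times x$. By \eqref{eq:toroidal},
\[
\E[A_0,\phi_0]=(Dq)x_3\,x+\delta(Dp)\,e_3\times x=\alpha B_0 .
\]
This field vanishes near $\partial\Omega$, where $B_0=\tau_\lambda\,e_3\times x$. Since $\tau_\lambda(1)=0\ne\tau_\lambda'(1)$, conditions (H1)--(H3) hold. By Proposition \ref{prop:ball}(i), $\lambda$ is an eigenvalue of $\LL_\alpha$.

\smallskip
\noindent{\em Step 3: The spectrum for small $\delta$.}
Proposition \ref{prop:ball}(ii) gives $\alpha'\K_z\alpha'=0$. Hence $I+\alpha'\K_z$ is invertible and
\[
(I-\alpha\K_z)(I+\alpha'\K_z)=I-S_z,\qquad S_z:=\alpha''\K_z+\alpha''\K_z\alpha'\K_z .
\]
The range of $S_z$ lies in $X:=L^2(\{\rho\le r\le3/4\})$. So it suffices to invert $I-S_z$ on $X$, and then $(I-S_z)^{-1}=I+(I-S_z|_X)^{-1}S_z$.

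Take $E,E'\in X$ of norm one and set $B:=\K_zE$ and $T:=G_z(L\cdot E')$. Both are bounded in $H^1$ and are annihilated by $z-\Delta$ in $\{r<\rho\}$. As ${\rm Re}\,z\ge0$, iterated Caccioppoli inequalities bound them in $C^2(\{r\le\rho/2\})$ uniformly in $z$. The spherical means of $T$ vanish, so $T(0)=0$. By Taylor's formula and Proposition \ref{prop:ball}(ii), (iii),
\begin{align*}
\int E'\cdot\K_z\big(a\,(x\cdot B)\,x\big)\dd x&=\int a\,(x\cdot B)\,T\dd x=4\pi B(0)\cdot\nabla T(0)+O(\delta)\\
&=\int\tau_z\,E'\cdot\big(B(0)\times x\big)\dd x+O(\delta).
\end{align*}
Consequently $S_z|_X=\Phi_z\Psi_z+N_z$ with $\|N_z\|\le C\delta$ uniformly in $z$, where
\[
\Psi_zE:=(\K_zE)(0)\in\C^3,\qquad\Phi_zb:=\beta\tau_z\,(\hat e\otimes\hat e)(b\times x).
\]
The mean of $(\theta\times\hat e)\otimes(\theta\times\hat e)$ over the unit sphere is $\diag(\frac16,\frac16,\frac23)$. By Proposition \ref{prop:ball}(iii), this gives $\Psi_z\Phi_z=g(z)\diag(\frac14,\frac14,1)$. With $Q_z:=(I-N_z)^{-1}$ and the $3\times3$ matrix $\mathsf M_z:=I-\Psi_zQ_z\Phi_z$ we have
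\[
(I-S_z|_X)^{-1}=Q_z+Q_z\Phi_z\mathsf M_z^{-1}\Psi_zQ_z,\qquad\det\mathsf M_z=(1-g)(1-g/4)^2+O(\delta).
\]
Fix a small $\delta$. By Step 1 and Rouch\'e's theorem, $\det\mathsf M_z$ is bounded away from zero on $\Sigma$ and has one simple zero in the disk. Hence $(I-\alpha\K_z)^{-1}$ is bounded on $\Sigma$ and has at most one pole in the disk. This pole is simple and its residue has rank at most one. The same holds for $(z-\LL_\alpha)^{-1}=\K_z(I-\alpha\K_z)^{-1}\mathcal A$. Since $\lambda$ is an eigenvalue, the Riesz projection has rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Apply Proposition \ref{prop:exact} to this hidden state, first choosing $\eta$ small and then $k$ large. Below, $C$ depends only on $\alpha$ and $\lambda$, while $C'$ may also depend on the amplitudes. By Proposition \ref{prop:ball}(i), $\lambda$ is an eigenvalue of $\LL_u$, and every eigenvalue with ${\rm Re}\,z\ge0$ satisfies $|z|\le2\|u\|_{L^\infty}^2\le C'k$.

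Let $z\in\Sigma$ with $|z|\le C'k$. For $f\in L^2(\Omega)$ set
\[
B:=\K_z(I-\alpha\K_z)^{-1}f,\qquad Z:=Z_kB,\qquad\tilde B:=B+\curl Z .
\]
Then $B=\K_z(\alpha B+f)$, $\|B\|_{H^1}\le C\|f\|_{L^2}$, and $\curl Z=\K_z(z-\Delta)Z$. Therefore
\[
\tilde B=\K_z\big(u\times\tilde B+f+\mathcal Rf\big),\qquad\mathcal Rf:=\mathcal TB+(z-\lambda)Z .
\]
By Proposition \ref{prop:waves}(i) and Corollary \ref{coro:inverse}(i),
\[
\|\mathcal Rf\|_{L^2}+\|\tilde B-B\|_{L^2}\le(C\eta+C'k^{-1/2})\|f\|_{L^2}.
\]
Given $G\in\mathcal H$, the choice $f=(I+\mathcal R)^{-1}\mathcal AG$ yields $(z-\LL_u)\tilde B=G$. So $z-\LL_u$ is onto, and it is invertible because $\LL_u$ has compact resolvent. Moreover,
\[
\|(z-\LL_u)^{-1}-(z-\LL_\alpha)^{-1}\|\le C\eta+C'k^{-1/2}.
\]
Integrating over $|z-\lambda|=\lambda/2$, we see that the two Riesz projections differ by less than one in norm, so they have the same rank. Thus $\lambda$ is an algebraically simple eigenvalue of $\LL_u$ and is its only spectral point with ${\rm Re}\,z\ge0$. Since $\LL_u$ generates an analytic semigroup, the Theorem follows.
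\end{proof}

\appendix

\section{Basic properties of the linear problems}\label{ap:linear}
This Appendix contains the linear facts used above. The first rests on a special case of Tr\`eves' inequality \cite{Treves}.

\begin{Prop}\label{prop:right_inverse}
For any bounded matrix field $\alpha$ on $\Omega$ there is a bounded linear map $R:L^2(\Omega)\to H^2(\R^3)$ with $P_\alpha Rf=f$ in $\Omega$.
\end{Prop}

\begin{proof}
For $s\ge1$, the space $L^2(\R^3,e^{-s|x|^2}{\rm d}x)$ is the orthogonal sum of the spaces $\mathcal G_m$ of Hermite polynomials of degree $m$. In this space $\partial_j^*=-\partial_j+2sx_j$, and $\sum_j\partial_j^*\partial_j=2sm$ on $\mathcal G_m$. The relations $[\partial_j,\partial_l^*]=2s\delta_{jl}$ give
\[
\Delta\Delta^*=\Delta^*\Delta+8s\sum_j\partial_j^*\partial_j+24s^2\ge8s^2(2m+3)\quad\text{on }\mathcal G_m .
\]
The right inverse $Q:=\Delta^*(\Delta\Delta^*)^{-1}$ of $\Delta$ maps $\mathcal G_m$ to $\mathcal G_{m+2}$. Hence $\|Q\|^2\le1/(24s^2)$ and $\|\nabla Q\|^2\le1/(6s)$. Extend $\alpha$ and $f$ by zero. For large $s$ the operator $P_\alpha Q=-I+O(s^{-1/2})$ is invertible. By interior regularity $Q(P_\alpha Q)^{-1}f\in H^2_{\rm loc}$, and we multiply it by a cut-off function equal to one near $\overline\Omega$.
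\end{proof}

From now on $\Omega$ is the unit ball and ${\rm Re}\,z\ge0$. Let $\mathcal V$ be the space of divergence free $B\in H^1(\R^3;\C^3)$ with $\curl B=0$ outside $\overline\Omega$, and let $\mathcal H$ be its closure in $L^2$. By the Biot-Savart law, $\|\curl B\|_{L^2}$ is an equivalent norm on $\mathcal V$, and $\mathcal V\subset\mathcal H$ is compact. For a bounded matrix field $M$ define $\LL_M$ by
\[
\langle\LL_MB,B'\rangle=-\int_\Omega(\curl B-MB)\cdot\overline{\curl B'}\dd x,\quad B'\in\mathcal V .
\]
This operator has compact resolvent and generates an analytic semigroup on $\mathcal H$. For $M=u\times$ we denote it by $\LL_u$; its semigroup gives the finite energy solutions of \eqref{eq:induction}.

For $E\in L^2(\Omega)$ let $B=\K_zE\in\mathcal V$ be the solution of
\begin{equation}\label{eq:K}
z\langle B,B'\rangle+\int_\Omega(\curl B-E)\cdot\overline{\curl B'}\dd x=0,\quad B'\in\mathcal V .
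\end{equation}
It exists by the Lax-Milgram theorem and is holomorphic in $z$. The map $\mathcal AG:=\curl(-\Delta)^{-1}G|_\Omega$ is bounded from $\mathcal H$ to $L^2(\Omega)$, and $\langle G,B'\rangle=\int_\Omega\mathcal AG\cdot\overline{\curl B'}\dd x$. Let $G_z$ be the inverse of $z-\Delta$ in $\Omega$ with the Dirichlet condition, and let $L:=x\times\nabla$.

Note that $\Delta(p(r)x_j)=(p''+4p'/r)x_j$. With $\kappa:=\sqrt z$ and $\mathsf F(y):=(1+y)e^{-y}$, the equation $p''+4p'/r=zp$ has the solutions
\[
j_z(r):=\frac{3(\kappa r\cosh\kappa r-\sinh\kappa r)}{(\kappa r)^3},
\]
\[
\tau_z(r):=\frac{\mathsf F(\kappa r)}{r^3}-\frac{\mathsf F(\kappa)}{j_z(1)}\,j_z(r),\qquad
\sigma_z(r):=\frac{\mathsf F(\kappa r)}{r^3}+\frac{\kappa^3e^{-\kappa}}{3\sinh\kappa}\,j_z(r),
\]
extended by continuity to $z=0$. We have $j_z(0)=1$. The function $\tau_z$ satisfies the Dirichlet condition $p(1)=0$, and $\sigma_z$ satisfies the Robin condition $p'(1)+3p(1)=0$. Since $|\arg\kappa|\le\pi/4$,
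\begin{equation}\label{eq:singular}
\tau_z(r),\ \sigma_z(r)=r^{-3}\mathsf F(\kappa r)+O(1)\quad\text{uniformly in $z$ and in }0<r\le3/4 .
\end{equation}
The solution of $zp-p''-4p'/r=f$ that is regular at the origin and satisfies the Dirichlet condition is
\begin{equation}\label{eq:green}
p(r)=\frac13\int_0^1j_z(\min(r,s))\,\tau_z(\max(r,s))\,f(s)\,s^4\dd s .
\end{equation}
For the Robin condition, $\tau_z$ is replaced by $\sigma_z$.

\begin{Prop}\label{prop:ball}
\begin{itemize}
\item[(i)] We have $\|\K_zE\|_{H^1}\le C\|E\|_{L^2}$ and $|z|\,\|\K_zE\|_{L^2}^2\le2\|E\|_{L^2}^2$. The equation $(z-\LL_M)B=G$ is equivalent to $B=\K_z(MB+\mathcal AG)$. If $B\in\mathcal V$ and $A,\phi\in H^1(\Omega)$ satisfy $B=\curl A$ and $zA+\curl B+\nabla\phi=E$ in $\Omega$, then $B=\K_zE$.
\item[(ii)] For $\psi\in L^2(\Omega)$ we have $\K_z(\psi x)=-LG_z\psi$, extended by zero.
\item[(iii)] If $E$ has compact support in $\Omega\setminus\{0\}$ and $b\in\C^3$, then
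\begin{align*}
b\cdot(\K_zE)(0)&=\frac1{4\pi}\int\sigma_z\,E\cdot(b\times x)\dd x,\\
b\cdot\nabla G_z(L\cdot E)(0)&=\frac1{4\pi}\int\tau_z\,E\cdot(b\times x)\dd x .
\end{align*}
\end{itemize}
\end{Prop}

\begin{proof}
(i) The estimates follow by taking $B'=B$ in \eqref{eq:K}, and the equivalence follows from the definitions. For the last claim, note that $A-\mathcal AB$ is a gradient in $\Omega$ and that gradients are orthogonal in $L^2(\Omega)$ to $\curl B'$ for $B'\in\mathcal V$.

(ii) Let $T:=G_z\psi$. Since $L$ is tangential, $\curl(Tx)=-LT\in H^1_0(\Omega)$. Now apply (i) and the identity
\begin{equation}\label{eq:toroidal}
zTx+\curl\curl(Tx)+\nabla\big(2T-\Div(Tx)\big)=\big((z-\Delta)T\big)x .
\end{equation}

(iii) Let $B:=\K_zE$ and $P:=x\cdot B$. We have $-\Delta P=L\cdot\curl B$ in $\R^3$ and $L\cdot\curl B=L\cdot E-zP$ in $\Omega$. As $L$ is tangential, no boundary term arises, and $z\one_\Omega P-\Delta P=L\cdot E$ in $\R^3$. The component of $P$ in spherical harmonics of degree one has the form $p(r)\cdot x$, with $p(0)=B(0)$. The function $p$ is $C^1$ across $r=1$ and proportional to $r^{-3}$ outside, so it satisfies the Robin condition. The corresponding component of $L\cdot E$ is $f(r)\cdot x$, where
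\[
b\cdot f(r)=\frac3{4\pi r^2}\int_{|\theta|=1}E(r\theta)\cdot(b\times r\theta)\dd\theta .
\]
Formula \eqref{eq:green} at $r=0$, with the Robin and the Dirichlet condition respectively, gives the two identities.
\end{proof}

\end{document}
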